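# Optimal Reporting in Relational Contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supervisor privately observes an agent's performance and may delay and garble her reports. All payments are voluntary. For every distribution of performance signals, we determine up to a universal constant factor the horizon needed for some reporting rule to sustain effort. If effort produces a success with small probability $p$, this horizon is of order $p^{-2/3}$, against $p^{-1}$ under full revelation. For weak signals we find the exact asymptotic threshold, with any number of parties and actions: self-enforcement restricts the covariance of bonuses rather than their range. The bounds are attained by reports that are i.i.d. on the equilibrium path.

**JEL Classification:** C73, D82, D86

## 1 Introduction

Firms often reward performance with bonuses that no court would enforce. Such a promise is credible only if the bonus is small relative to the value of the relationship. We study how far this constraint can be relaxed by controlling what the parties learn about performance.

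Consider a firm that employs a researcher whose work only a senior scientist can assess. Real advances are rare. If the scientist reports each advance when it occurs, the reward must be very large, and the firm is tempted to withhold it. She could instead let an advance improve many later reviews. The firm would then make many small payments, without knowing how many more were coming.

Fong and Li (2017) introduced this problem. They showed that garbling reports over time can sustain effort when full revelation cannot. To our knowledge, it has remained open how much the best reporting rule achieves, even in order of magnitude. The problem has no convenient recursive structure. Reports may depend on the whole hidden history, and an agent who has shirked holds private beliefs that he can exploit by quitting.

We answer this question for arbitrary signals. Call $H=\delta/(1-\delta)$ the *horizon*, where $\delta$ is the discount factor. Let $\varepsilon_k$ be the total variation distance between the signals from $k$ periods of work and those from $k$ periods of shirking. For given payoffs, full revelation requires a horizon of order $1/\varepsilon_1$. We show that optimal reporting requires a horizon of order

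$$k_*=\min\{k\ge1:\ \sqrt{k}\,\varepsilon_k\ge 1\}.$$

Above one multiple of $k_*$, the agent can be induced to work in every period. Below another, he never works in any Nash equilibrium under any reporting rule (Proposition 3). A refined formula makes the constants independent of payoffs as well (Proposition 4).

The construction has a simple form. The supervisor tests the last $m$ signals. She then draws $m$ fair coins, conditioned on their majority agreeing with her verdict, and announces one coin per period. Each head earns a bonus. On the equilibrium path the coins are independent, so the firm never learns that it owes a large sum. Yet the verdict is worth about $\sqrt m$ bonuses. The converse rests on a single deviation: the agent shirks, and quits once his accumulated gains or losses become large.

When signals are weak, we obtain the exact constant, for any finite number of parties and actions (Proposition 5). With two parties, full revelation requires the range of the bonus to be at most the discounted surplus. Under optimal reporting, the range is replaced by twice the standard deviation. Outside this limit we do not determine the exact constant.

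### 1.1 Related Literature

The model belongs to the literature on relational contracts (Bull 1987; MacLeod and Malcomson 1989; Levin 2003; Goldlücke and Kranz 2012). Kandori (1992) shows that garbling public signals within a period cannot help. Whitmeyer and Zhao (2026) rank signal structures by the pool of discretionary payments that a stationary contract needs. Abreu, Milgrom and Pearce (1991) and Fuchs (2007) delay information to economize on wasteful punishments. In our constructions no surplus is wasted.

The closest paper is Fong and Li (2017), together with its 2009 working version. They show that bundling signals and then revealing them does not help, while spreading a good outcome over several reports can. They also use a variance argument to show that garbling is useless when success and failure are equally likely. Sugaya and Wolitzky (2023) give a general variance bound on incentives in terms of $\chi^2$-divergence. Our Proposition 1 adapts this argument, and we claim no novelty for its method. We show that the resulting bound is asymptotically attained for weak signals but has the wrong order for rare ones, where it gives $p^{-1/2}$.

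Our construction uses three further ideas from earlier work. First, pooling histories relaxes a self-enforcement constraint, as in Kolotilin and Li (2021). Second, a bounded martingale can have variation of order $\sqrt m$ over $m$ steps, so one piece of news can support payments of that order (Mertens and Zamir 1977; De Meyer and Moussa Saley 2003). Third, gradual disclosure supports voluntary payments, as in Hörner and Skrzypacz (2016). The way our reports imitate noise also resembles informed trading in Kyle (1985).

## 2 Model

### 2.1 Setup

There are $N\ge2$ risk-neutral parties with discount factor $\delta\in(0,1)$. In each period $t\ge1$, each party privately chooses an action from a finite set. The action profile $a$ gives party $i$ the flow payoff $u_i(a)$. It also determines the distribution of a signal $y_t$, drawn independently of the past.

Only a supervisor observes the signal. She then makes a public report $r_t$ according to a fixed *reporting rule*, which may be random and may depend on all past and current signals and all past reports. Signals and reports take values in standard Borel spaces.

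A *contract* consists of a reporting rule and uniformly bounded transfers $z_t(r_1,\dots,r_t)\in\mathbb R^N$, for $t\ge0$, whose coordinates sum to zero. A base wage due at the start of period $t+1$ is counted, discounted, in $z_t$. At date $0$ and after each report, each party may leave. If anyone leaves, the current transfer is not made and everyone receives zero from then on. A party observes only the reports, the exit decisions, and his own actions.

Fix a target profile $a^*$ with signal distribution $P$ and surplus $s=\sum_i u_i(a^*)>0$. The *discounted surplus* is $S=sH$. The target is *sustainable* if some contract has a Nash equilibrium in which, with probability one, nobody leaves and $a^*$ is played in every period. A unilateral deviation $d$ from $a^*$ has a deviator $i(d)$, a flow gain $g_d$, and a signal distribution $P_d$.

*Conventions.* We write $Pf$ for the expectation of $f$ under $P$. The total variation distance between $P$ and $Q$ is $\sup_B|P(B)-Q(B)|$. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

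### 2.2 Continuation Payoffs

Suppose that a contract sustains $a^*$. Define

$$X_t=\mathbb E\Big[\sum_{n\ge t}\delta^{n-t}z_n\,\Big|\,r_1,\dots,r_t\Big]+Hu(a^*),\qquad \bar X_t=\mathbb E[X_t\mid r_1,\dots,r_{t-1}],\qquad \xi_t=X_t-\bar X_t .$$

**Lemma 1.** *Almost surely, the coordinates of $X_t$ are nonnegative and sum to $S$, and*

$$z_t=X_t-\delta\big(u(a^*)+\bar X_{t+1}\big).\tag{1}$$

*If (1) holds at all dates before $\tau\le\infty$, then*

$$\sum_{0\le t<\tau}\delta^tz_t+\sum_{1\le t\le\tau}\delta^tu(a^*)=X_0+\sum_{1\le t\le\tau}\delta^t\xi_t-\delta^\tau X_\tau ,\tag{2}$$

*where the last term is zero if $\tau=\infty$.*

*Proof.* A party with a negative continuation payoff would leave. The coordinates sum to $S$ because transfers balance. Equation (1) is the law of iterated expectations, and summing it gives (2). ∎

A deviation may lead to reports that have probability zero in equilibrium. We therefore fix versions of $X_t$ and $\bar X_t$ with coordinates in $[0,S]$ everywhere. A report history is *regular* if (1) holds there and no party who has conformed so far leaves. In equilibrium, all histories are almost surely regular.

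## 3 Equilibrium

### 3.1 A Necessary Condition

A *scheme* is a function $x$ from signals to $\mathbb R^N$, square-integrable under $P$, whose coordinates sum to zero. For a probability vector $\pi$, let $C(\pi)=\operatorname{diag}(\pi)-\pi\pi^{\top}$. This is the covariance matrix of a lottery that awards one unit to party $i$ with probability $\pi_i$.

**Proposition 1.** *Suppose that every $P_d$ is absolutely continuous with respect to $P$. If $a^*$ is sustainable, there are a bounded scheme $x$ and a probability vector $\pi$ such that*

$$g_d+(P_d-P)x_{i(d)}\le0\ \text{ for all }d,\qquad \operatorname{Cov}_P(x)\preceq S^2C(\pi).$$

Continuation payoffs are divisions of $S$, so each report adds a limited amount of variance to total pay. Each signal must account for some of that variance if it is to provide incentives.

### 3.2 Coded Reports

A *code* consists of a block length $m$, a full-support probability vector $\pi$, and a random map from $m$ signals to a word $\omega\in\{1,\dots,N\}^m$. We require the word to have distribution $\nu=\pi^{\otimes m}$ when the signals have distribution $P^m$.

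The supervisor encodes each block of signals and reads out the word during the next block, one letter per period. The party she names wins a prize $b>0$.

Suppose that party $i$ plays the sequence $\mathbf a=(a_1,\dots,a_m)$ in a block while the others conform. Let $\nu_{i,\mathbf a}$ be the resulting distribution of the word. Let $g_i(a_t)$ be his flow gain from $a_t$, which is zero if $a_t=a_i^*$.

**Proposition 2.** *Suppose that, for some $\gamma\le1/2$ and for all $i$, $\mathbf a$ and $\omega$,*

$$\left|\frac{\nu_{i,\mathbf a}(\omega)}{\nu(\omega)}-1\right|\le\gamma,\tag{3}$$

$$\sum_{t=1}^m\delta^t\Big[g_i(a_t)+b\,\delta^m\big(\nu_{i,\mathbf a}(\omega_t=i)-\pi_i\big)\Big]\le0 .\tag{4}$$

*If $S\ge b(1+2N\gamma\sqrt m)$, then $a^*$ is sustainable.*

Condition (4) deters deviations by a party who stays. Condition (3) limits how much a deviator knows about future reports, so a rent of order $b\gamma\sqrt m$ keeps him from leaving. Every finite report sequence has positive probability. The equilibrium is therefore perfect Bayesian once each party best responds after his own deviations.

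## 4 Employment

We now turn to the problem of Fong and Li (2017), with arbitrary signals. The parties are a principal, who has no action, and an agent, who works or shirks. Work costs the agent $c>0$ and yields $c+s$ to the principal. Shirking gives both parties zero. The signal has distribution $P$ under work and $Q\ne P$ under shirking. Let $\theta=c/s$, and recall that $\varepsilon_k$ is the distance between $P^k$ and $Q^k$.

Under full revelation, work is sustainable if and only if

$$H\ge\theta/\varepsilon_1 .\tag{5}$$

This is Levin's (2003) dynamic enforcement constraint. A continuation payoff in $[0,S]$ provides an incentive of at most $S\varepsilon_1$. The bound is attained by promising $S$ on a set $B$ with $P(B)-Q(B)=\varepsilon_1$, and zero elsewhere.

### 4.1 The Critical Horizon

The sequence $\varepsilon_k$ is nondecreasing and tends to one. Hence $k_*$ is finite, and for $0<\alpha\le1$,

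$$\sqrt k\,\varepsilon_k\ge\alpha\quad\Longrightarrow\quad k_*\le\lceil k/\alpha^2\rceil .\tag{6}$$

**Proposition 3.** *Let $\rho=\theta/(1+\theta)$.*

1. *If $H\ge100\max\{1,2\theta\}\,k_*$, then work is sustainable.*
2. *If $H<\rho^4k_*/505$, then under every contract and in every Nash equilibrium, pure or mixed, the agent almost surely never works.*

We have not optimized the constants. To see why $k_*$ is the right scale, consider the majority code from the Introduction. Shirking for a block saves $cm$ and loses an amount of order $b\sqrt m\,\varepsilon_m$. The discounted surplus must cover the prize $b$. It must also cover $cm$, or the agent would shirk and quit. The first requirement is of order $c\sqrt m/\varepsilon_m$, and the two balance when $\sqrt m\,\varepsilon_m$ is of order one.

Since $\varepsilon_k\le k\varepsilon_1$, we always have $k_*\ge\varepsilon_1^{-2/3}$. So, in order of magnitude, reporting can at best reduce the required horizon to its two-thirds power. Rare signals attain this limit.

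**Corollary 1.** *Let the signal be binary, with success probability $p$ under work and $q$ under shirking. Then $k_0\le k_*\le356\,k_0$, where*

$$k_0=\max\left\{\frac{\sqrt{p(1-p)}}{|p-q|},\ \frac1{|p-q|^{2/3}}\right\}.$$

Suppose, for example, that periods have length $\Delta$, that $\theta$ is fixed, and that good or bad news arrives at a Poisson rate that depends on effort. At a fixed discount rate, both sides of (5) are of order $1/\Delta$. Full revelation thus fails for impatient parties however frequent the reviews. In contrast, $k_*$ is of order $\Delta^{-2/3}$. With coded reports, sufficiently frequent reviews sustain work at *every* discount rate.

### 4.2 Bounds Uniform in Payoffs

The ratio between the two bounds in Proposition 3 depends on $\theta$. To remove this dependence, we allow verdicts of different strengths. For integers $m\ge\ell\ge1$, define

$$D(m,\ell)=\max\left\{P^mf-Q^mf:\ f^2\le\ell,\ \ P^m\big(2^{f^2}\big)\le2\right\},$$

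where $f$ is a function of $m$ signals. The maximum exists because the feasible set is convex, closed and bounded in $L^2(P^m+Q^m)$. Note that $D(m,\ell)\ge D(m,1)=2\varepsilon_m$. Define

$$H_*=\min_{m\ge\ell\ge1}\ \max\left\{m-1,\ \ \theta\,2^\ell m,\ \ \frac{\theta\sqrt m}{D(m,\ell)}\right\}.\tag{7}$$

**Proposition 4.** *For all $c$, $s$, $P$ and $Q$, work is sustainable if $H\ge100H_*$ and is not sustainable if $H<H_*/28$.*

The three terms in (7) correspond to three constraints. Rewards must arrive before they are discounted away, a shirker must prefer to stay, and the prize must be credible. A larger $\ell$ lets rare evidence move pay further. This lowers the prize, but it also gives a shirker more private information about future reports.

The proof shows that, up to a universal factor in the horizon, nothing improves on the better of two simple contracts. One is full revelation. The other pays a fixed wage and a fixed bonus, with bonus awards that are independent fair coin tosses on the equilibrium path.

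## 5 Weak Signals

We return to $N$ parties and arbitrary finite action sets. Hold payoffs and $P$ fixed, and let the signal become uninformative as $\eta\to0$.

**Assumption 1.** *Each $P_d$ has density $1+\eta h_d^\eta$ with respect to $P$, where $h_d^\eta\to h_d$ in $L^2(P)$. Moreover, some scheme satisfies all of the following inequalities strictly:*

$$g_d+P\big(h_d\,x_{i(d)}\big)\le0\quad\text{for all }d.\tag{8}$$

The second part says that enforceable balanced transfers could strictly deter every deviation. Define

$$\sigma_*=\inf\left\{\sigma>0:\ \operatorname{Cov}_P(x)\preceq\sigma^2C(\pi)\text{ for some }\pi\text{ and some scheme }x\text{ satisfying (8)}\right\}.$$

**Proposition 5.** *Suppose that Assumption 1 holds and that $\delta$ varies with $\eta$ so that $\eta S\to\sigma\in(0,\infty)$. For all sufficiently small $\eta$, the target is sustainable if $\sigma>\sigma_*$ and is not sustainable if $\sigma<\sigma_*$.*

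Thus the necessary condition of Proposition 1 is asymptotically sufficient. In the contract that attains it, one party wins almost the whole discounted surplus in each period. Over a long block, both the sum of the payments $x(y_t)$ and the vector of win counts are nearly Gaussian. The supervisor makes the second track the first.

**Corollary 2.** *In the employment problem, let $h\neq0$ be the limit function in Assumption 1 associated with shirking. Optimal reporting requires a horizon asymptotic to $2\theta/(\eta\|h\|_2)$. This is the fraction $\|h\|_1/\|h\|_2$ of the horizon required under full revelation.*

*Proof.* Let $x$ denote the agent's coordinate of a scheme. The covariance constraint is weakest at $\pi=(1/2,1/2)$, where it reads $\operatorname{Var}(x)\le\sigma^2/4$. By Cauchy–Schwarz, the least standard deviation compatible with (8) is $c/\|h\|_2$. So $\sigma_*=2c/\|h\|_2$. Finally, $\varepsilon_1\sim\eta\|h\|_1/2$ in (5). ∎

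The fraction is $2\sqrt{p(1-p)}$ for a binary signal with $p\in(0,1)$ fixed and $q\to p$. It is $\sqrt{2/\pi}$ for a small shift in the mean of a normal signal.

## 6 Conclusion

Under full revelation, the value of a performance measure depends on how well one observation detects shirking. Under optimal reporting, it depends on how many observations are needed before $\sqrt k\,\varepsilon_k$ reaches one. The gain is a constant factor for weak, diffuse signals and is unbounded for rare events.

Our constructions rely on risk neutrality, on transfers in both directions, and on the parties' ignorance of the signals. It would be useful to know how much of the gain survives limited liability or an agent who partly observes his own performance. The exact constant in the two-thirds law also remains open.

## Appendix A: Equilibrium

**Proof of Proposition 1.** For $v\in\mathbb R^N$, the number $v^\top C(\pi)v$ is the variance of $v_i$ when $i$ is drawn from $\pi$. Hence $C$ is concave in the order $\preceq$. By Jensen's inequality, a random probability vector with mean $\pi$ has covariance at most $C(\pi)$.

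Let $M=\sum_{t\ge1}\delta^t\xi_t$, $K=\sum_{t\ge1}\delta^{2t}$ and $w_t=\delta^{2t}/K$. The $\xi_t$ are martingale differences, so

$$\operatorname{Cov}(M)\preceq S^2\sum_t\delta^{2t}\,\mathbb E\,C(\bar X_t/S)\preceq KS^2C(\pi),\qquad\text{where }\pi=\sum_tw_t\,\mathbb E\bar X_t/S .$$

Define $x_t(y)=\delta^{-t}\mathbb E[M\mid y_t=y]$. By (2), total discounted transfers almost surely equal $M$ plus a constant. Playing $d$ in period $t$ alone multiplies the distribution of signals and reports by $(dP_d/dP)(y_t)$. Equilibrium therefore requires $g_d+(P_d-P)x_{t,i(d)}\le0$.

The signals are independent in equilibrium. Bessel's inequality, applied to each $v^\top M$, gives $\sum_t\delta^{2t}\operatorname{Cov}(x_t)\preceq\operatorname{Cov}(M)$.

The scheme $x=\sum_tw_tx_t$ is bounded because $M$ is bounded and $\sum_t w_t\delta^{-t}<\infty$. It inherits the incentive constraints. By convexity of variance, $\operatorname{Cov}(x)\preceq S^2C(\pi)$. ∎

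**Proof of Proposition 2.** In the first block, the supervisor reads out a word drawn from $\nu$. Afterwards she uses the code, with fresh randomization in each block. Let $R=(S-b)/N\ge2b\gamma\sqrt m$ and

$$z_{i,t}=b\,\mathbf 1\{r_t=i\}+R-\delta\big(u_i(a^*)+b\pi_i+R\big),$$

with the indicator replaced by $\pi_i$ at $t=0$. These transfers sum to $S-\delta(s+S)=0$. Suppose that all parties other than $i$ stay and conform.

*Leaving is unprofitable.* At date $0$, staying and conforming yields $b\pi_i+R\ge0$. At any private history at date $t\ge1$, staying and conforming from then on yields

$$b\,\mathbf 1\{r_t=i\}+R+b\sum_{n>t}\delta^{n-t}\big(\Pr(r_n=i)-\pi_i\big),\tag{9}$$

where probabilities are conditional on that history.

No report within a block depends on the signals of that block. So the current word has distribution $\nu_{i,\mathbf a}$ conditioned on the letters already read, where $\mathbf a$ lists his actions in the previous block. (In the first block, replace $\nu_{i,\mathbf a}$ by $\nu$.) The next word has distribution $\nu_{i,\mathbf a'}$, where $\mathbf a'$ lists his actions in the current block, completed by $a_i^*$. Later words have distribution $\nu$ and contribute nothing to (9).

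For either of the first two words, let $U$ be the sum of $\delta^{n-t}(\mathbf 1\{r_n=i\}-\pi_i)$ over its unread letters, and let $\varphi$ be the word's density with respect to $\nu$. Let $\mathbb E_\nu$ denote expectation under $\nu$ given the letters already read. Then $\mathbb E_\nu U=0$ and $\mathbb E_\nu|U|\le\sqrt m/2$. By (3), the party's expectation of $U$ is

$$\frac{\mathbb E_\nu[(\varphi-1)U]}{\mathbb E_\nu[\varphi]}\ge-\frac{\gamma\sqrt m}{2(1-\gamma)}\ge-\gamma\sqrt m .$$

Thus (9) is at least $R-2b\gamma\sqrt m\ge0$, and we may restrict attention to strategies that never leave.

*Other deviations are unprofitable.* For a strategy that never leaves, the gain is the sum over blocks $j=0,1,\dots$ of $\delta^{jm}$ times the expected left side of (4), evaluated at the actions taken in block $j$. Each term is nonpositive. ∎

## Appendix B: Employment

We first show that the effect of shirking on a symmetric statistic is almost linear in the number of periods shirked. We then prove Proposition 4, which is used in the proof of Proposition 3.

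For $J\subseteq\{1,\dots,m\}$, let $P_J$ be the product distribution with $Q$ in the coordinates in $J$ and $P$ elsewhere.

**Lemma 2.** *Suppose that $4\sqrt\ell\,m\,\varepsilon_1\le1$. Then some maximizer $f$ in the definition of $D=D(m,\ell)$ satisfies $P^mf-P_Jf\ge|J|D/(2m)$ for all $J$.*

*Proof.* The feasible set is convex and invariant under permutations of the signals, so we may take $f$ symmetric. Then $P_Jf=F(|J|)$ for some function $F$. Define

$$G(y_2,\dots,y_m)=\int f(y_1,\dots,y_m)\,(P-Q)(dy_1).$$

We have $|G|\le2\sqrt\ell\,\varepsilon_1$. The increment $F(j)-F(j+1)$ is the expectation of $G$ under $Q^j\times P^{m-1-j}$. Any two of these distributions are within distance $\varepsilon_m$. So any two increments differ by at most

$$4\sqrt\ell\,\varepsilon_1\varepsilon_m\le\varepsilon_m/m\le D/(2m).$$

The $m$ increments average $D/m$, so each is at least $D/(2m)$. ∎

**Proof of Proposition 4: sufficiency.** Let $(m,\ell)$ attain (7), write $D=D(m,\ell)$, and suppose that $H\ge100H_*$.

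If $m=1$, then $\theta/\varepsilon_1=2\theta/D\le2H_*$. If $4\sqrt\ell\,m\varepsilon_1>1$, then $\theta/\varepsilon_1<4\theta\sqrt\ell\,m\le2\theta2^\ell m\le2H_*$. In both cases full revelation sustains work, by (5). So assume that $m\ge2$ and that Lemma 2 applies, and take $f$ from that lemma.

*Step 1: tilted coins.* Let $\pi=(1/2,1/2)$. Write a letter as $+1$ if it names the agent and $-1$ otherwise, and let $W$ be the sum of the letters. For each real $x$ with $x^2\le\ell$, we construct a permutation-invariant density $\varphi_x$ with respect to $\nu$ such that

$$0\le\varphi_x\le2^{\lceil x^2\rceil},\qquad \nu(\varphi_xW)=x\sqrt m/2 .\tag{10}$$

Let $\varphi_0=1$. For $x\ne0$, let $n=\lceil x^2\rceil\le m$. Split the letters into $n$ groups, each of size at least $\lfloor m/n\rfloor\ge m/(2n)$, with sums $W_1,\dots,W_n$. Consider the density

$$\prod_{j=1}^n\big(1+\operatorname{sgn}(x)\operatorname{sgn}(W_j)\big)\le 2^n,\qquad\text{where }\operatorname{sgn}0=0 .$$

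Under it, $W$ has mean $\operatorname{sgn}(x)\sum_j\nu(|W_j|)$. A sum of $k$ independent fair signs has expected absolute value at least $\sqrt{k/2}$ (Szarek 1976). Hence

$$\sum_j\nu(|W_j|)\ge\sqrt{mn}/2\ge|x|\sqrt m/2 .$$

Averaging over permutations, and mixing with the constant density to make the mean exact, gives (10).

*Step 2: the code.* Let $\bar\varphi(\omega)=\int\varphi_{f(y)}(\omega)\,P^m(dy)$. By (10), $\bar\varphi\le2P^m(2^{f^2})\le4$. Given the signals $y$, the supervisor draws the word from the density

$$1+\frac\alpha4\big(\varphi_{f(y)}-\bar\varphi\big),\qquad\text{where }\alpha=\min\left\{1,\ \frac{2^{1-\ell}}{\sqrt m\,\varepsilon_m}\right\}.$$

This function is nonnegative and integrates to one. Its average under $P^m$ is identically one, so it defines a code. Its average under $P_J$ differs from one by at most $(\alpha/4)2^\ell\varepsilon_m$. So (3) holds with $\gamma=1/(2\sqrt m)$, and we may take $b=S/3$ in Proposition 2.

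*Step 3: incentives.* The agent wins $(m+W)/2$ prizes. By (10) and Lemma 2, shirking in $J$ lowers the expected number of prizes by

$$\frac{\alpha\sqrt m}{16}\,(P^mf-P_Jf)\ge\lambda|J|,\qquad\text{where }\lambda=\frac{\alpha D}{32\sqrt m}.$$

Since $D\ge2\varepsilon_m$,

$$\lambda\ge\frac1{32}\min\left\{\frac D{\sqrt m},\ \frac4{2^\ell m}\right\}\ge\frac\theta{32H_*}.$$

By symmetry, the loss is spread equally over the $m$ letters. So (4) holds if $b\lambda\delta^{2m}\ge c$. We have $m\le2(m-1)\le2H_*$ and $\delta\ge e^{-1/H}$, which give $\delta^{2m}\ge e^{-0.04}\ge0.96$. Therefore

$$b\lambda\delta^{2m}\ge\frac{100\,sH_*}{3}\cdot\frac\theta{32H_*}\cdot0.96=c .\qquad∎$$

**Proof of Proposition 4: necessity.** Suppose that work is sustainable. Choose units so that $S=1$, and hence $c=\theta/H$. Let $X_t$, $\bar X_t$ and $\xi_t$ now denote the agent's coordinates, and let $M_t=\sum_{n=1}^t\delta^{n-1}\xi_n$.

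Consider the deviation in which the agent shirks in periods $1,\dots,m$, works afterwards, and leaves at a stopping time $\tau\ge1$ that is no later than the first irregular history. Use primes for probabilities and expectations under this deviation. By (2),

$$\mathbb E'\Big[c\sum_{1\le t\le\min\{\tau,m\}}\delta^{t-1}+M_\tau-\delta^{\tau-1}X_\tau\Big]\le0 .\tag{11}$$

Taking $m=\tau=1$ gives $c\le\bar X_1\le1$, so $\theta\le H$.

*Step 1: the exit rule.* Choose $m$, $\ell$ and a deadline $T$ as follows.

- If $\theta\le6$, let $m=\lceil H\rceil$, $T=\infty$ and $\ell=\min\{m,L\}$, where $L$ is the least positive integer with $\theta2^L\ge4$.
- If $\theta>6$, let $m=\lceil6H/\theta\rceil$, $T=m$ and $\ell=1$.

In both cases $m-1<H$ and $\sum_{t\le T}\delta^{2(t-1)}\le2m$. Let $\tau$ be the earliest of $T$, the first irregular date, and the first date with $|M_t|\ge2\sqrt{m\ell}$. Then $|M_\tau|\le3\sqrt{m\ell}$.

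Given the past, $\xi_t$ has equilibrium mean zero and lies in an interval of length one. Hoeffding's lemma bounds its conditional moment generating function at $\lambda$ by $e^{\lambda^2/8}$. Hence $\mathbb E\,e^{\lambda M_\tau}\le e^{\lambda^2m/4}$ for all real $\lambda$. It follows that

$$\beta:=\Pr(\tau<T)\le2e^{-4\ell},\qquad \mathbb E\,e^{M_\tau^2/(2m)}\le\sqrt2 .$$

The first inequality is Chernoff's bound. For the second, set $\lambda=Z/\sqrt m$ and integrate over an independent standard normal $Z$.

*Step 2: the cost of deviating.* Given $y_1,\dots,y_m$, the reports are generated in the same way in equilibrium and under the deviation. Let $f(y_1,\dots,y_m)$ be the resulting expectation of $M_\tau/(3\sqrt m)$. Then $f^2\le\ell$, and $P^m(2^{f^2})\le\sqrt2$ by Jensen's inequality. Since $\mathbb EM_\tau=0$, we obtain

$$-\mathbb E'M_\tau\le3\sqrt m\,D,\qquad\text{where }D=D(m,\ell).$$

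Also, $\beta':=\Pr'(\tau<T)\le\beta+\varepsilon_m\le\beta+D/2$.

Let $\kappa=cm=\theta m/H$. Since $\delta^{m-1}\ge\delta^H\ge1/e$, inequality (11) gives

$$\frac\kappa e(1-\beta')\le3\sqrt m\,D+{\Pr}'(\tau<\infty).\tag{12}$$

*Step 3: the case $\theta\le6$.* If $H\ge1$, then $m\le2H$ and $\theta2^L\le12$. If $H<1$, then $m=\ell=1$, and we know that $\theta\le H$. Either way,

$$\theta\le\kappa\le12\qquad\text{and}\qquad\theta2^\ell m\le24H .$$

If $\ell=m$, then $\beta=0$, because $|M_t|<H+1\le2m$ at every finite date. Otherwise $\beta\le2e^{-4L}\le0.08\cdot2^{-L}\le0.02\,\kappa$. The last term of (12) equals $\beta'$, and $1+\kappa/e\le5.5$. Thus

$$\kappa/e\le3\sqrt m\,D+5.5\,(0.02\,\kappa+D/2).$$

This implies $\kappa\le23\sqrt m\,D$, that is, $\theta\sqrt m/D\le23H$.

*Step 4: the case $\theta>6$.* Since $\theta\le H$, we have $6\le\kappa\le7$. So $\theta2^\ell m\le14H$. Moreover $\beta\le0.04$, and (12) gives

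$$2.2\,(0.96-D/2)\le3\sqrt m\,D+1 .$$

Hence $\sqrt m\,D\ge1/4$, and $\theta\sqrt m/D=\kappa H/(\sqrt m\,D)\le28H$.

In both cases, all three terms in (7) are at most $28H$. So $H\ge H_*/28$. ∎

**Proof of Proposition 3.** Taking $m=k_*$ and $\ell=1$ in (7) gives $H_*\le\max\{1,2\theta\}k_*$. Part 1 then follows from Proposition 4.

For part 2, fix a Nash equilibrium in which the agent works with positive probability at some date. Let $a_t\in\{0,1\}$ be his effort and $Z_t$ the transfer he actually receives. Both are zero once the relationship has ended. Let $\mathcal F_t$ record the reports and exit decisions through date $t$, and define

$$A_t=\mathbb E\Big[\sum_{n>t}\delta^{n-t}a_n\,\Big|\,\mathcal F_t\Big],\qquad V_t=\mathbb E\Big[\sum_{n\ge t}\delta^{n-t}Z_n\,\Big|\,\mathcal F_t\Big],\qquad\bar V_{t+1}=\mathbb E[V_{t+1}\mid\mathcal F_t].$$

Each party can leave at date $t$ after any chosen set of report histories. Hence $cA_t\le V_t\le(c+s)A_t$ almost surely.

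Choose units so that $(c+s)\sup_t\operatorname{ess\,sup}A_t=1$, and take versions of $V_t$ and $\bar V_t$ in $[0,1]$. In this proof, call a history regular if $V_t=Z_t+\delta\bar V_{t+1}$, which holds almost surely. For any $\rho'\in(0,\rho)$, there are a date $T$ and a positive-probability event $B\in\mathcal F_T$ of regular histories on which $cA_T>\rho'$. All probabilities below are conditional on $B$.

*The deviation.* Fix an integer $k\ge1$ and a number $x>0$. Let

$$M_n=\sum_{j=1}^n\delta^j(V_{T+j}-\bar V_{T+j}).$$

Let $\tau$ be the first $n\ge1$ such that $n=k$, or $|M_n|\ge x$, or the history at $T+n$ is irregular.

On $B$, let the agent shirk after date $T$ and leave no later than $T+\tau$. Until then he privately simulates his equilibrium strategy, including its effort choices, and follows its exit decisions. His payoff from date $T$ is

$$\sum_{0\le n<\tau}\delta^nZ_{T+n}=V_T+M_\tau-\delta^\tau V_{T+\tau},$$

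whereas his equilibrium payoff is $V_T-cA_T$. Using primes for the deviation, we obtain

$$\rho'\le\mathbb E'\big[\delta^\tau V_{T+\tau}-M_\tau\big].\tag{13}$$

For $k=1$, the right side is at most $\delta$. So $\rho\le\delta\le H$.

*The change of distribution.* The distributions of public histories through $T+k$, in equilibrium and under the deviation, are within distance $\varepsilon_k$. To see this, take an input $(y'_1,\dots,y'_k)$. In period $T+j$, give the supervisor $y'_j$ if the simulated effort is one, and a fresh draw from $Q$ otherwise. Input $P^k$ produces equilibrium play. Input $Q^k$ produces the deviation, before it is stopped at $T+\tau$. A common random map cannot increase total variation distance.

*The bound.* In equilibrium, $\mathbb EM_\tau=0$. Each increment of $M$ has variance at most $1/4$, so Kolmogorov's maximal inequality for martingales gives $\Pr(\tau<k)\le k/(4x^2)$. Since $|M_\tau|\le x+1$, letting $\rho'\uparrow\rho$ in (13) yields

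$$\rho\le\delta^k+\frac k{4x^2}+(2x+3)\varepsilon_k .$$

Take $k=\lceil4H/\rho\rceil\le5H/\rho$ and $x=\sqrt{k/\rho}\ge1$. Bernoulli's inequality gives $\delta^k\le H/(H+k)\le\rho/4$. So $\rho/2\le5x\varepsilon_k$, that is, $\sqrt k\,\varepsilon_k\ge\rho^{3/2}/10$. By (6),

$$k_*\le101k/\rho^3\le505H/\rho^4 .\qquad∎$$

**Proof of Corollary 1.** Let $\varepsilon=|p-q|$ and $v=p(1-p)$. We have $\varepsilon_k\le k\varepsilon$. If $v>0$, the Kullback–Leibler divergence of $Q$ from $P$ is at most the $\chi^2$-divergence $\varepsilon^2/v$, so Pinsker's inequality gives $\varepsilon_k\le\varepsilon\sqrt{k/(2v)}$. Hence $k_*\ge k_0$.

For the upper bound, let $k=\lceil k_0\rceil\le2k_0$. Let $j$ be a mode of $\operatorname{Bin}(k-1,p)$, with mass $\mu$. By Chebyshev's inequality, some set of at most $4\sqrt{kv}+1$ integers carries mass at least $3/4$. So

$$\mu\ge\frac3{20\max\{1,\sqrt{kv}\}} .$$

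The derivative of $\Pr(\operatorname{Bin}(k,w)>j)$ in $w$ is $k\Pr(\operatorname{Bin}(k-1,w)=j)$. For $w$ between $p$ and $q$, a Bernoulli($w$) signal is a mixture of $P$ and $Q$. So this derivative is at least $k(\mu-\varepsilon_k)$. Integrating gives $\varepsilon_k\ge k\varepsilon(\mu-\varepsilon_k)$, and thus $\varepsilon_k\ge(\mu/2)\min\{1,k\varepsilon\}$. By the choice of $k$,

$$\sqrt k\,\varepsilon_k\ge\frac3{40}\min\{\sqrt k,\,v^{-1/2}\}\min\{1,\,k\varepsilon\}\ge\frac3{40}.$$

By (6), $k_*\le178k\le356k_0$. ∎

## Appendix C: Weak Signals

**Proof of Proposition 5: necessity.** Suppose that $a^*$ is sustainable along a sequence $\eta\to0$. Take the schemes from Proposition 1, center them, and multiply them by $\eta$. This gives schemes $x^\eta$ with

$$g_d+P\big(h_d^\eta x^\eta_{i(d)}\big)\le0,\qquad\operatorname{Cov}(x^\eta)\preceq(\eta S)^2C(\pi^\eta).$$

Along a subsequence, $\pi^\eta\to\pi$ and $x^\eta\to x$ weakly in $L^2(P)$. Since $h_d^\eta\to h_d$ in norm, $x$ satisfies (8). Weak lower semicontinuity of the norm gives $\operatorname{Cov}(x)\preceq\sigma^2C(\pi)$. So $\sigma\ge\sigma_*$. ∎

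**Proof of Proposition 5: sufficiency.** Suppose that $\sigma>\sigma_*$.

*Step 1: slack.* Take a scheme $x'$ satisfying (8) with $\operatorname{Cov}(x')\preceq\sigma'^2C(\pi')$ and $\sigma'<\sigma$. Take also a scheme $x''$ satisfying (8) strictly. For uniform $\pi''$, the matrix $C(\pi'')$ is positive definite on the hyperplane of vectors that sum to zero. So $\operatorname{Cov}(x'')\preceq\sigma''^2C(\pi'')$ for some $\sigma''>0$.

Let $x=(1-w)x'+wx''$ and $\sigma_1^2=(1-w)\sigma'^2+w\sigma''^2$, with $w>0$ so small that $\sigma_1<\sigma$. Convexity of covariance and concavity of $C$ give $\operatorname{Cov}(x)\preceq\sigma_1^2C(\pi)$, where

$$\pi=\big((1-w)\sigma'^2\pi'+w\sigma''^2\pi''\big)/\sigma_1^2$$

has full support. Center $x$, and choose $\mu>0$ such that the left side of (8) is at most $-2\mu$ for all $d$.

*Step 2: the code.* Let $G$ be centered Gaussian with covariance $C(\pi)$. Partition the hyperplane into finitely many cells, each with positive probability and a boundary of probability zero. Let $\psi$ map each point to the conditional mean of $G$ in its cell. Choose the partition so fine that

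$$\sigma_1\|h_d\|_2\,\|\psi(G)-G\|_2\le\mu\quad\text{for all }d .\tag{14}$$

This partition stays fixed as $\eta\to0$.

Let $m=\lfloor\eta^{-1/2}\rfloor$. Let $\zeta$ be an independent centered Gaussian vector with covariance $C(\pi)-\operatorname{Cov}(x)/\sigma_1^2$. Define

$$G_m=\zeta+\frac1{\sigma_1\sqrt m}\sum_{t=1}^mx(y_t),\qquad W_{m,i}(\omega)=\frac1{\sqrt m}\sum_{t=1}^m\big(\mathbf 1\{\omega_t=i\}-\pi_i\big).$$

By the central limit theorem, both $G_m$ under $P^m$ and $W_m$ under $\nu$ converge in distribution to $G$. Their cell probabilities therefore have the same positive limits.

The supervisor computes the cell of $G_m$. Using a maximal coupling, she replaces it by a random cell $\Gamma$ that, under $P^m$, has exactly the distribution of the cell of $W_m$. Conditional on any original cell, the probability of a change is $o(1)$. She then draws $\omega$ from $\nu$ conditioned on $W_m\in\Gamma$. This is a code, and the letters of the word are exchangeable under any distribution of signals.

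*Step 3: condition (3).* Under any sequence of deviations by one party, the density $\Lambda$ of the block's signals with respect to $P^m$ satisfies

$$\|\Lambda-1\|_2^2\le\big(1+\eta^2\max_d\|h_d^\eta\|_2^2\big)^m-1=O(\eta^2m).\tag{15}$$

The density of the word is the ratio of the probabilities of its cell with and without the deviations. The latter probabilities are bounded away from zero. So (3) holds with $\gamma=O(\eta\sqrt m)$, and $\gamma\sqrt m\to0$. Let $b=\sigma_1/\eta$. Since $\eta S\to\sigma>\sigma_1$, we have $S\ge b(1+2N\gamma\sqrt m)$ for small $\eta$.

*Step 4: condition (4).* Let $F(y)=\mathbb E[W_m\mid y_1,\dots,y_m]$, a symmetric function of the signals. The second moments of $W_m$ under $\nu$ are bounded, so its conditional means in the cells converge to those of $G$. Hence $F$ is uniformly bounded, and $F(y)=\mathbb E[\psi(G_m)\mid y]+o(1)$ uniformly in $y$.

A single deviation $d$ by party $i$ changes the expectation of $W_{m,i}$ by

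$$\eta\,\mathbb E\big[h_d^\eta(y_1)F_i\big]=\frac\eta{\sqrt m}\,\mathbb E[Z_mF_i],\qquad\text{where }Z_m=\frac1{\sqrt m}\sum_{t=1}^mh_d^\eta(y_t)$$

and expectations are under $P^m$. Replacing $h_d^\eta$ by $h_d$ changes $Z_m$ by $o(1)$ in $L^2$. So $(Z_m,G_m)$ converges in distribution to a Gaussian pair $(Z,G)$ with $\|Z\|_2=\|h_d\|_2$ and $\sigma_1\mathbb E[ZG_i]=P(h_dx_i)$.

The function $\psi$ is bounded and almost everywhere continuous, and $Z_m$ is bounded in $L^2$. Using (14), we conclude that

$$\sigma_1\mathbb E[Z_mF_i]\to\phi_d:=\sigma_1\mathbb E[Z\psi_i(G)]\le P(h_dx_i)+\mu\le-g_d-\mu .$$

If party $i$ also deviates in other periods of the block, apply (15) to the signals of those periods. The effect of $d$ on the expectation of $W_{m,i}$ then changes by $O(\eta^2\sqrt m)$. This is $o(\eta/\sqrt m)$, because $\eta m\to0$.

Now let party $i$ play deviations $d_t$ in the periods $t\in J$, and introduce them one at a time. He wins $m\pi_i+\sqrt m\,W_{m,i}$ prizes, so his expected prize money changes by $\sum_{t\in J}(\phi_{d_t}+o(1))$. The error terms are uniform over all action sequences. By exchangeability, this change is spread equally over the letters. Finally, $\delta^{2m}\to1$ because $m/H=O(\eta m)$. So the left side of (4) equals

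$$\sum_{t\in J}\big(g_{d_t}+\phi_{d_t}+o(1)\big)\le|J|\big(-\mu+o(1)\big),$$

which is nonpositive for small $\eta$. Proposition 2 completes the proof. ∎

## References

Abreu, D., P. Milgrom and D. Pearce (1991). Information and timing in repeated partnerships. *Econometrica* 59.

Bull, C. (1987). The existence of self-enforcing implicit contracts. *Quarterly Journal of Economics* 102.

De Meyer, B. and H. Moussa Saley (2003). On the strategic origin of Brownian motion in finance. *International Journal of Game Theory* 31.

Fong, Y.-F. and J. Li (2009). The use of information in relational contracts. Working paper, Northwestern University.

Fong, Y.-F. and J. Li (2017). Information revelation in relational contracts. *Review of Economic Studies* 84.

Fuchs, W. (2007). Contracting with repeated moral hazard and private evaluations. *American Economic Review* 97.

Goldlücke, S. and S. Kranz (2012). Infinitely repeated games with public monitoring and monetary transfers. *Journal of Economic Theory* 147.

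Hörner, J. and A. Skrzypacz (2016). Selling information. *Journal of Political Economy* 124.

Kandori, M. (1992). The use of information in repeated games with imperfect monitoring. *Review of Economic Studies* 59.

Kolotilin, A. and H. Li (2021). Relational communication. *Theoretical Economics* 16.

Kyle, A. (1985). Continuous auctions and insider trading. *Econometrica* 53.

Levin, J. (2003). Relational incentive contracts. *American Economic Review* 93.

MacLeod, W. B. and J. Malcomson (1989). Implicit contracts, incentive compatibility, and involuntary unemployment. *Econometrica* 57.

Mertens, J.-F. and S. Zamir (1977). The maximal variation of a bounded martingale. *Israel Journal of Mathematics* 27.

Sugaya, T. and A. Wolitzky (2023). Monitoring versus discounting in repeated games. *Econometrica* 91.

Szarek, S. (1976). On the best constants in the Khinchin inequality. *Studia Mathematica* 58.

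Whitmeyer, M. and Z. Zhao (2026). The dividing-the-pie order. arXiv:2612.33092.
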